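\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\TSP}{\textsc{TSP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}

\title{Simple Space-Time Tradeoffs for Permutation Problems\\ via Weighted Hamming Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Jabal Ameli, Nederlof and Wang: permutation problems of bounded degree over additively idempotent semi-rings, such as the \textsc{Traveling Salesperson Problem}, can be solved on $N$ elements in space $S$ and time $T$ with $S\cdot T\le 3.1861^N$.

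The earlier proofs of this bound end in a machine computation, either a recurrence with billions of entries or a numerical integral along an implicitly defined curve. We replace the underlying set system by a union of nine weighted Hamming balls and their mirror images. The size of a ball is bounded by a product formula, and the permutations that stay inside the balls are counted by rotating words. What remains is a table of nine rows that can be checked on a pocket calculator.
\end{abstract}

\section{Introduction}

Many exact algorithms for NP-hard problems need exponential memory as well as exponential time, and it is natural to ask how much of one resource can be exchanged for the other. The standard test case is the \textsc{Traveling Salesperson Problem} (\TSP). On $N$ cities, the dynamic program of Bellman~\cite{Bellman} and Held and Karp~\cite{HeldKarp} takes $O^*(2^N)$ time and space,\footnote{We write $O^*(\cdot)$ for bounds that hold up to a factor polynomial in $N$.} while the divide-and-conquer method of Gurevich and Shelah~\cite{GS} takes $4^{N+o(N)}$ time and polynomial space.

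\paragraph{Space-Time Tradeoffs.}
For both algorithms, and for their usual hybrids~\cite[Section~10.1]{FK}, the product of space $S$ and time $T$ is $4^{N+o(N)}$. Koivisto and Parviainen~\cite{KP} lowered it to about $3.93^N$. Their result applies to the following class of problems, which contains \TSP, \textsc{Cutwidth} and \textsc{Directed Feedback Arc Set}. Throughout, $[N]=\{1,\ldots,N\}$.

\begin{definition}[\cite{KP}]\label{def:problem}
Fix a semi-ring with operations $\oplus,\otimes$ and an integer $d\ge1$. In a \emph{permutation problem of degree $d$} we are given functions $f_1,\ldots,f_N$ and must compute $\bigoplus_\sigma f(\sigma)$, where $\sigma$ ranges over the permutations of $[N]$ and
\[
 f(\sigma)=\bigotimes_{j=1}^N f_j\bigl(\{\sigma_1,\ldots,\sigma_j\},\,\sigma_{\max\{1,j-d+1\}},\ldots,\sigma_j\bigr).
\]
\end{definition}

The degree is \emph{bounded} if $d$ is a constant. As usual, we assume that semi-ring elements take polynomial space, and that semi-ring operations and evaluations of the $f_j$ take polynomial time.

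\paragraph{Tradeoffs over Idempotent Semi-rings.}
A semi-ring is \emph{idempotent} if $a\oplus a=a$ for all $a$, as is the case when $\oplus$ is $\min$. A permutation may then be counted several times without harm. Jabal Ameli, Nederlof and Wang~\cite{ANW} and, independently, Dallant and Kozma~\cite{DK} used this to turn any small set system with many maximal chains into a tradeoff. The bound obtained in~\cite{DK} is $S\cdot T\le3.572^N$, and the one in~\cite{ANW} is $S\cdot T\le 3.1861^N$.

The set system of~\cite{ANW} has a ground set with two halves of size $m$. It consists of the sets that take fractions $x$ and $y$ of the two halves with $h(x)+h(y)\le1.032$, where $h$ is the binary entropy function. Counting its maximal chains means counting lattice paths that avoid a curved region. This is done by computer for $m=50000$, using a recurrence with about $2.5\cdot10^9$ entries. Andoni, Dallant, Kozma and Yu~\cite{ADKY} later proved that the extremal problem is equivalent to one about entropy and mutual information, and located the best base available in this framework between $3.1818$ and $3.18184$. Their algorithmic bound follows a level curve of $h(x)+h(y)$ and rests on numerical integration along that curve.

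\subsection*{Our results}

We prove the main theorem of~\cite{ANW} from scratch and without a machine computation. The \emph{prefixes} of a permutation $\sigma$ of an $n$-element set are the sets $\{\sigma_1,\ldots,\sigma_i\}$ for $0\le i\le n$. Following~\cite{DK}, a set system \emph{supports} $\sigma$ if it contains all prefixes of $\sigma$.

\begin{definition}[Cover]
A \emph{$(q,s)$-cover} of $[n]$ is a list of at most $q$ set systems on $[n]$, each consisting of at most $s$ sets, such that every permutation of $[n]$ is supported by a system in the list.
\end{definition}

One cover, on a ground set of constant size, gives an algorithm for all $N$.

\begin{restatable}{lemma}{lemAlgo}\label{lem:algo}
Let $n,q,s$ be constants such that $[n]$ has a $(q,s)$-cover. Then permutation problems of bounded degree over idempotent semi-rings have a deterministic algorithm with space $O^*(s^{N/n})$ and time $O^*((qs)^{N/n})$.
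\end{restatable}

This is a stripped-down form of the reductions in~\cite{KP,ANW,DK}. Our contribution is the proof of the next lemma.

\begin{restatable}{lemma}{lemCover}\label{lem:cover}
For some $n$, the set $[n]$ has a $(q,s)$-cover with $qs^2\le 3.18605^n$.
\end{restatable}

Together the two lemmas give $S\cdot T=O^*((qs^2)^{N/n})=O^*(3.18605^N)$. Rounding up the base absorbs the polynomial factor, and the theorem follows.

\begin{theorem}[Main theorem, first proved in~\cite{ANW}]\label{thm:main}
Every permutation problem of bounded degree over an idempotent semi-ring has a deterministic algorithm whose space $S$ and time $T$ satisfy $S\cdot T\le3.1861^N$ for all sufficiently large $N$.
\end{theorem}

The idea behind Lemma~\ref{lem:cover} is to use linear constraints in place of the entropy constraint. We guess a set $L$ containing half of the elements, and keep the sets that are close to $L$ in one of nine weighted Hamming distances. Linearity helps in two ways. The size of a ball is bounded by a sum that factors over the elements. Moreover, the distance from $L$ to a growing prefix is a walk with two possible steps, so a cyclic rotation of the steps keeps it inside the ball. Both estimates are explicit, and no curve has to be approximated or integrated in the proof.

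\subsection*{Related Work}

\paragraph{Set Systems with Many Maximal Chains.}
The extremal question was raised by Johnson, Leader and Russell~\cite{JLR}. Guessing a random half $L$ of the elements appears in the warm-up algorithm of~\cite{DK}. The constructions closest to ours are those of~\cite{ANW} and~\cite{ADKY}: our numbers were chosen so that the boundaries of the balls form a polygon close to their level curve. The constant of~\cite{ADKY} is slightly better than the one in Theorem~\ref{thm:main}, and we do not recover it.

\paragraph{Counting Tools.}
Restricting the dynamic program block by block goes back to~\cite{KP}, and covering all permutations by random copies of one set system is from~\cite{ANW,DK}. We bound the size of a ball by Chernoff's exponential moment method~\cite{Chernoff}. The rotation argument is the easy part of the cycle lemma of Dvoretzky and Motzkin~\cite{DM} and Spitzer~\cite{Spitzer}. We include proofs of all of these steps.

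\subsection*{Organization}
Lemma~\ref{lem:algo} is proved in Section~\ref{sec:algo} and Lemma~\ref{lem:cover} in Section~\ref{sec:con}. Section~\ref{sec:conc} contains some remarks.

\section{From Covers to Space-Time Tradeoffs}\label{sec:algo}

The algorithm guesses one member of the cover for each block of $n$ elements, and runs the dynamic program of~\cite{Bellman,HeldKarp} on the sets that agree with all guesses.

\lemAlgo*

\begin{proof}
The cover has constant size, so it can be built into the algorithm. Take $t=\lfloor N/n\rfloor$ disjoint blocks $U_1,\ldots,U_t\subseteq[N]$ of size $n$, and place a copy of the cover on each. Every choice of one system $\cA_i$ from each copy defines
\[
 \cA=\{X\subseteq[N] : X\cap U_i\in\cA_i\text{ for all }i\in[t]\}.
\]
There are at most $q^t$ choices. Fewer than $n$ elements lie outside the blocks, so $|\cA|\le2^ns^t$. Membership in $\cA$ can be tested in polynomial time.

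Every permutation $\sigma$ of $[N]$ is supported by one of these systems: let $\cA_i$ support the order that $\sigma$ induces on $U_i$, and note that a prefix of $\sigma$ meets $U_i$ in a prefix of that order. By idempotence,
\[
 \bigoplus_\sigma f(\sigma)=\bigoplus_{\cA}\ \bigoplus_{\sigma\text{ supported by }\cA}f(\sigma).
\]
We evaluate the inner sums one after another, reusing space. It remains to evaluate one of them in $O^*(|\cA|)$ time and space.

Call a sequence $(\sigma_1,\ldots,\sigma_j)$ of distinct elements \emph{allowed} if its prefixes lie in $\cA$. Its \emph{weight} is the product of the first $j$ factors in Definition~\ref{def:problem}. Its \emph{state} is the argument of $f_j$, that is, its set of entries together with its last $\min\{j,d\}$ entries in order. For each state $\omega$ of an allowed sequence, let $G(\omega)$ be the total weight of the allowed sequences with that state. The empty sequence has weight $1$. Write $\omega\to\omega'$ if appending an element to an allowed sequence with state $\omega$ gives an allowed sequence with state $\omega'$. This does not depend on which such sequence is used, so distributivity gives, for a state $\omega'$ whose set has size $j\ge1$,
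\[
 G(\omega')=\Bigl(\bigoplus_{\omega\to\omega'}G(\omega)\Bigr)\otimes f_j(\omega').
\]
There are at most $N^d|\cA|$ states, each with at most $N$ successors. We generate them and their values in order of increasing $j$, and add up the values for $j=N$.
\end{proof}

\section{Construction of an Efficient Cover}\label{sec:con}

We describe the set systems in Subsection~\ref{sub:def}, bound their size in Subsection~\ref{sub:size}, and show in Subsection~\ref{sub:cover} that few of them suffice to support all permutations.

\subsection{Nine Weighted Hamming Balls}\label{sub:def}

The construction is given by the pairs $(\ell_j,r_j)$, $j\in[9]$, of Table~\ref{tab}. They satisfy $\sum_j\ell_j=885$ and $\sum_jr_j=115$. The table also lists numbers $\lambda_j>0$, which are used only in the analysis. Put
\begin{align*}
 \rho_j&=r_j\Bigl(1000-\sum_{i<j}\ell_i\Bigr)+\ell_j\sum_{i<j}r_i,\\
 V_j&=\ln(1+e^{-\lambda_jr_j})+\ln(1+e^{-\lambda_j\ell_j})+\lambda_j\rho_j/1000,\\
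 E_j&=(\ell_j+r_j)\ln(\ell_j+r_j)-\ell_j\ln\ell_j-r_j\ln r_j.
\end{align*}

\begin{table}[ht]
\centering
\begin{tabular}{c rrl r ccc c r}
\toprule
$j$&$\ell_j$&$r_j$&$\lambda_j$&$\rho_j$&\multicolumn{3}{c}{the three terms of $V_j$}&$V_j\le$&$E_j\ge$\\
\midrule
1&535& 4&0.01 &4000&0.67335&0.00474&0.04000&0.71809&23.598\\
2& 45& 2&0.12 &1110&0.58033&0.00451&0.13320&0.71804& 8.270\\
3& 48& 4&0.1  &1968&0.51302&0.00820&0.19680&0.71802&14.101\\
4& 47& 7&0.09 &3074&0.42697&0.01445&0.27666&0.71808&20.826\\
5& 42& 9&0.09 &3639&0.36802&0.02257&0.32751&0.71810&23.765\\
6& 43&13&0.08 &4797&0.30267&0.03157&0.38376&0.71800&30.343\\
7& 40&17&0.075&5640&0.24642&0.04859&0.42300&0.71801&34.734\\
8& 41&23&0.065&6896&0.20233&0.06729&0.44824&0.71786&41.795\\
9& 44&36&0.05 &9200&0.15298&0.10509&0.46000&0.71807&55.051\\
\midrule
sum&885&115&&&&&&&252.483\\
\bottomrule
\end{tabular}
\caption{The parameters $\ell_j,r_j,\lambda_j$ and the quantities derived from them. The terms of $V_j$ are rounded up and $E_j$ is rounded down.}\label{tab}
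\end{table}

We need only the following two facts from the table.

\begin{observation}\label{obs}
We have $V_j\le0.7181$ for every $j$, and $\sum_jE_j\ge252.48$.
\end{observation}

Let $k$ be a positive integer, $m=1000k$ and $n=2m$. For $L\subseteq[n]$ with $|L|=m$, and for $X\subseteq[n]$, consider the weighted Hamming distances
\[
 D_j(L,X)=r_j\,|L\setminus X|+\ell_j\,|X\setminus L|.
\]
Writing $\overline X=[n]\setminus X$, we define
\[
 \cB(L)=\bigcup_{j=1}^9\{X : D_j(L,X)\le k\rho_j\},
 \qquad
 \cA(L)=\cB(L)\cup\{\overline X : X\in\cB(\overline L)\}.
\]
The balls in $\cB(L)$ will hold the first half of a permutation. Their mirror images will hold the second half.

\subsection{The Size of the Set Systems}\label{sub:size}

\begin{lemma}\label{lem:size}
For every $L$ of size $m$ we have $|\cA(L)|\le18\,e^{0.7181m}$.
\end{lemma}

\begin{proof}
Each element contributes to $D_j(L,X)$ separately, so
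\[
 \sum_{X\subseteq[n]}e^{-\lambda_jD_j(L,X)}=(1+e^{-\lambda_jr_j})^m(1+e^{-\lambda_j\ell_j})^m.
\]
Every set in the $j$-th ball contributes at least $e^{-\lambda_jk\rho_j}$ to the left-hand side. Hence this ball has at most $e^{mV_j}\le e^{0.7181m}$ members. The same holds for $\overline L$, and there are $18$ balls in all.
\end{proof}

\subsection{Covering All Permutations}\label{sub:cover}

We describe a set $L$ by recording which positions of a given permutation belong to it.

\begin{definition}[Good word]
A word over $\{\LL,\RR\}$ is \emph{$j$-good} if it has $k\ell_j$ letters $\LL$ and $kr_j$ letters $\RR$, and if all its partial sums are at most $0$ when $\LL$ counts as $-r_j$ and $\RR$ counts as $+\ell_j$. A word is \emph{good} if it has the form $w_1w_2\cdots w_9$, where each $w_j$ is $j$-good.
\end{definition}

A good word has length $m$, with $885k$ letters $\LL$ and $115k$ letters $\RR$.

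\begin{lemma}\label{lem:words}
There are at least $e^{0.25248m}/n^{18}$ good words.
\end{lemma}

\begin{proof}
Fix $j$, and put $a=k\ell_j$ and $b=kr_j$. Any word with $a$ letters $\LL$ and $b$ letters $\RR$ has total sum $-ar_j+b\ell_j=0$. If we rotate it to start just after a position where the partial sum is largest, all partial sums become at most $0$. So every such word is a rotation of a $j$-good word, and at least $\binom{a+b}{a}/n$ words are $j$-good.

The binomial expansion of $(a+b)^{a+b}$ has $a+b+1\le n$ terms, and the largest is $\binom{a+b}{a}a^ab^b$. Thus
\[
 \binom{a+b}{a}\ge\frac1n\cdot\frac{(a+b)^{a+b}}{a^ab^b}=\frac{e^{kE_j}}{n}.
\]
Multiply the bounds $e^{kE_j}/n^2$ over $j\in[9]$ and apply Observation~\ref{obs}.
\end{proof}

\begin{lemma}\label{lem:support}
For every permutation $\sigma$ of $[n]$, at least $e^{0.25248n}/n^{36}$ sets $L$ of size $m$ have the property that $\cA(L)$ supports $\sigma$.
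\end{lemma}

\begin{proof}
Let $w=w_1\cdots w_9$ and $w'$ be good words. Write $w$ on $\sigma_1,\ldots,\sigma_m$, and write $w'$ backwards on the other half, that is, on $\sigma_n,\sigma_{n-1},\ldots,\sigma_{m+1}$. Let $L$ consist of the elements that receive $\LL$ from $w$ or $\RR$ from $w'$. Then $|L|=885k+115k=m$, and different pairs $(w,w')$ give different sets $L$. By Lemma~\ref{lem:words}, it is enough to show that $\cA(L)$ supports $\sigma$.

Let $X$ be the prefix of $\sigma$ that ends just before $w_j$. It has $k\sum_{i<j}\ell_i$ elements in $L$ and $k\sum_{i<j}r_i$ elements outside $L$, so $D_j(L,X)=k\rho_j$ by the definition of $\rho_j$. As we extend $X$ along $w_j$, each letter $\LL$ lowers $D_j(L,X)$ by $r_j$ and each letter $\RR$ raises it by $\ell_j$. Since $w_j$ is $j$-good, the distance never exceeds $k\rho_j$. Therefore all prefixes of $\sigma$ of size at most $m$ lie in $\cB(L)$.

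The same argument applies to $w'$, the set $\overline L$ and the reversal of $\sigma$. It shows that the prefixes of the reversal of size at most $m$ lie in $\cB(\overline L)$. Their complements are exactly the prefixes of $\sigma$ of size at least $m$.
\end{proof}

A random choice of the sets $L$ now gives the cover.

\lemCover*

\begin{proof}
There are at most $2^n$ sets $L$ of size $m$. By Lemma~\ref{lem:support}, if $L$ is a uniformly random one, then $\cA(L)$ supports a given permutation with probability at least
\[
 p=n^{-36}\,(e^{0.25248}/2)^n.
\]
Draw $q=\lceil n^2/p\rceil\le2n^2/p$ such sets independently. A given permutation is missed by all of them with probability at most $(1-p)^q\le e^{-n^2}<1/n!$, so for some outcome no permutation is missed. By Lemma~\ref{lem:size}, this outcome is a $(q,s)$-cover with $s=18\,e^{0.7181n/2}$, and
\[
 qs^2\le648\,n^{38}\bigl(2e^{0.7181-0.25248}\bigr)^n.
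\]
Since $2e^{0.46562}<3.18601$, the right-hand side is at most $3.18605^n$ once $k$ is large enough.
\end{proof}

\section{Concluding Remarks}\label{sec:conc}

The algorithm of Theorem~\ref{thm:main} uses about $1.432^N$ space and $2.225^N$ time. As in~\cite{ANW}, the constants hidden in the asymptotics are far too large for practical use.

The proof also recovers the extremal statement of~\cite{ANW} that some set system $\cA$ on $[n]$, with $c(\cA)$ maximal chains, has \emph{chain efficiency} $(c(\cA)/(|\cA|^2n!))^{1/n}>1/3.1861$. Indeed, one of the $q$ systems in Lemma~\ref{lem:cover} supports at least $n!/q$ permutations.

Section~\ref{sec:con} works for any list of pairs of positive integers whose entries add up to $1000$, and gives every base above $2\exp(\max_jV_j-\sum_jE_j/1000)$. For example, the single pair $(890,110)$ with $\lambda_1=0.003$ already gives $3.62$. Longer lists cannot gain much over ours, because of the lower bound $3.1818$ of~\cite{ADKY}. A substantially smaller product would need an algorithm that does more than run one dynamic program for each member of a cover.

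\section{AI Disclosure}
This paper was written by an AI system. No code was used, and the only numerical facts the proof needs are Table~\ref{tab} and the inequality $2e^{0.46562}<3.18601$.

\end{document}
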